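\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\FF}{\mathcal F}
\newcommand{\bN}{\mathbf N}
\newcommand{\bS}{\mathbf S}
\newcommand{\bB}{\mathbf B}
\newcommand{\sg}{\sigma}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
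\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Finite order automorphisms in nullity two]
{Finite order automorphisms of extended affine Lie algebras of nullity two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite order automorphisms of simple and of affine Lie algebras are
classified, and each of them stabilizes a Cartan subalgebra. We give the
classification for extended affine Lie algebras of nullity two whose
centreless core is finitely generated over its centroid. We impose an isotropy
condition, which concerns only factors of type $A$ and cannot be dropped.
Under it an automorphism is determined by its topological type, and we find
the types which occur. We also decide which of these automorphisms stabilize a
Cartan subalgebra. It turns out that this part of the Borel--Mostow theorem
fails in every type and in every nullity at least two.
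\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

By a theorem of Borel and Mostow [BM], a finite order automorphism of a
complex simple Lie algebra $\g$ stabilizes a Cartan subalgebra, and its fixed
points form a reductive algebra. Kac classified these automorphisms up to
conjugacy [K, Chapter 8]. For affine algebras a stable Cartan subalgebra again
exists [KW]. Their finite order automorphisms were classified through the work
of Levstein, Bausch, Rousseau and others, and Heintze and Gro\ss\ showed that
the algebraic and the smooth classifications agree (see [HG]).

Simple and affine algebras are the \emph{extended affine Lie algebras} (EALAs)
of nullity $0$ and $1$. In higher nullity, Azam, Berman and Yousofzadeh [ABY]
described the fixed points of an automorphism $\sg$ under several hypotheses,
one of which is that $\sg$ stabilizes a Cartan subalgebra. They observed that
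[BM] needs no such hypothesis, and pointed to the lack of a conjugacy theorem
for EALAs. Conjugacy has since been proved [CNPY], but it does not produce a
stable Cartan subalgebra. Automorphisms fixing a Cartan subalgebra pointwise
are studied in [Az]. Multiloop algebras of nullity two are classified in
[ABP]. The theory of torsors over Laurent polynomial rings [GP2], [CGP], [S1]
covers, in substance, automorphisms which act trivially on the lattice of
isotropic roots. The other automorphisms lead to torsors over orbifolds, to
which that theory does not apply.

In this paper we treat nullity two, allowing any action on that lattice and
assuming no stable Cartan subalgebra. We suppose that the centreless core $L$
is finitely generated over its centroid. It is then a bundle of simple Lie
algebras over $T=(\C^\times)^2$, and $\sg$ acts on $T$ with linear part
$w\in GL_2(\Z)$. We call $\sg$ \emph{isotropic} if $L^\sg$ has generically no
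anisotropic simple factor. This is automatic unless $L^\sg$ has factors of
type $A$. For isotropic automorphisms we prove the following (Theorem
\ref{main} and Corollary \ref{eala}).

\begin{itemize}
\item Two automorphisms with the same action on $T$ are conjugate as soon as
they are conjugate by a continuous bundle automorphism.
\item If $w=1$ or $\det w=-1$, then $\sg$ stabilizes a Cartan subalgebra.
\item Otherwise $w$ is a rotation of order $2$, $3$, $4$ or $6$. Then $\sg$ is
classified by three or four finite order automorphisms $\theta_i$ of $\g$
together with a path. A stable Cartan subalgebra exists exactly when this
datum can be deformed to a solution of an equation of Deligne--Simpson type in
the $\theta_i$.
\end{itemize}

For example, the toroidal algebra of type $E_8$ has exactly $405$ conjugacy
classes of automorphisms of order $6$ for which $w$ has order $6$. We do not
classify anisotropic automorphisms or treat the remaining cores of nullity
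two, which are coordinatized by quantum tori at non-roots of unity. In nullity
greater than two we prove only that stable Cartan subalgebras need not exist.

Section 1 fixes terminology and lists the results which we quote. Section 2 is
the core of the paper. There we show that an equivariant torsor over $T$ under
an isotropic simply connected group is trivial if it is trivial at each point.
Near the points with nontrivial stabilizer we use patching in the manner of
Harder [H] and Nisnevich [Ni]. Elsewhere we use the representability theorem
of Asok, Hoyois and Wendt, which leaves as the only obstruction a zero-cycle,
and we remove it along rational curves. Section 3 derives the classification,
and Section 4 gives examples.

\section{Terminology and prerequisites}

Let $R=\C[x^{\pm1},y^{\pm1}]$ and $T=\Spec R$. An \emph{$R$-form} of $\g$ is
a Lie algebra $L$ over $R$, finitely generated and projective as a module, all
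of whose closed fibres are isomorphic to $\g$. Its centroid is $R$. So a
$\C$-linear automorphism $\sg$ of $L$ induces an automorphism $\bar\sg$ of the
variety $T$. This is the product of a translation and a \emph{linear part}
$w\in GL_2(\Z)$. We call $\bar\sg$ a \emph{rotation} if $w\ne1$ has finite
order and determinant $1$. A \emph{cover} of $T$ will mean a connected finite
\'etale cover to which the automorphisms under discussion lift. It is again a
torus.

\begin{DEF}
A \emph{pair} $(L,\sg)$ over $\bar\sg$ is an $R$-form together with a finite
order automorphism inducing $\bar\sg$. Isomorphisms of pairs are $R$-linear.
A \emph{topological pair} is a locally trivial topological bundle of Lie
algebras over $T(\C)$, with fibre $\g$, together with a finite order
automorphism covering $\bar\sg$.

Let $K$ be the fraction field of $R^\sg$. A pair is \emph{isotropic} if each
simple ideal of the reductive Lie algebra $L^\sg\otimes_{R^\sg}K$ contains a
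nonzero nilpotent element. It is \emph{standard} if $L$ has a $\sg$-invariant
algebraic flat connection, acting by derivations, which becomes trivial on a
cover $\Spec R'$.
\end{DEF}

Thus a standard pair is a multiloop algebra in $\g\otimes R'$, with the tensor
product of an automorphism of $\g$ and an automorphism of $R'$.

By $\EE$ we denote a tame nondegenerate EALA of nullity two, as in [ABY],
whose centreless core $L$ is finitely generated over its centroid. Then $L$ is
a multiloop algebra [ABFP], so it has a flat connection $\nabla$. It also has
the invariant form $(\cdot|\cdot)$ given by the constant term of its
$R$-valued Killing form. By [N],
\[
\EE=L\oplus\CC\oplus\DD .
\]
Here $\DD$ is a graded Lie algebra of divergence free vector fields on $T$
with $\DD^0=\Lie T$, and $\CC$ is its graded dual. The space $\CC$ is the
centre of the core $L\oplus\CC$, and $\DD$ acts on it by the coadjoint action.
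The other brackets are
\begin{gather*}
[l,l']_\EE=[l,l']+(\nabla l|l'),\qquad [d,l]_\EE=\nabla_dl,\\
[d,d']_\EE=[d,d']+\omega(d,d'),
\end{gather*}
where $\omega$ is a graded $\CC$-valued cocycle with
$\omega(\DD^0,\cdot)=0$. The form on $L$ and the pairing of $\CC$ with $\DD$
give an invariant form on $\EE$. Automorphisms of $\EE$ preserve the core
[CNPY], so they act on $L$. A \emph{Cartan subalgebra} is a finite dimensional
self-centralizing ad-diagonalizable subalgebra.

Let $G$ be a simply connected semisimple group scheme over a ring $A$. We call
$G$ \emph{isotropic} if it has a cocharacter $\lambda$ which is nontrivial in
each simple factor. We then write $U_{\pm\lambda}$ for the unipotent radicals
of the two parabolic subgroups defined by $\lambda$, and $E_\lambda(A)$ for
the group generated by $U_{\pm\lambda}(A)$. We shall use the following facts.

\smallskip
(F1) Over the function field of a complex curve, and over $\C((t))$, connected
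reductive groups are quasi-split and their torsors are trivial [Se]. Over
$\C[y^{\pm1}]$, torsors under reductive group schemes are trivial. Hence a
torsor over this ring under a possibly disconnected reductive complex group is
obtained by twisting with an element of finite order [P].

(F2) A finite order automorphism of a connected reductive complex group
stabilizes a Borel subgroup and a maximal torus in it. If the group is simply
connected, the fixed group is connected [St].

(F3) Let $G$ be defined over the function field $K$ of a complex surface. Then
$H^1(K,G)=1$ [JHS]. The map $H^1(K,G^{\rm ad})\to H^2(K,Z(G))$ is onto, and
$G$ is isotropic if it has no factor of type $A$ [CTGP, Theorems 1.2 and 2.1].

(F4) $G(F)=E_\lambda(F)$ if $F$ is a field over which $G$ is quasi-split, or
the function field of a complex surface (see [Gi]). If $G$ is quasi-split over
a local $\C$-algebra, its points are generated by the unipotent radicals of
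two opposite Borel subgroups.

(F5) Let $A$ be a regular domain containing $\C$. Suppose that $G$ has simple
fibres and contains a split torus of rank two. Then $E_\lambda(A)$ does not
depend on $\lambda$ [PS]. It contains $g(1)$ whenever $g\in G(A[s])$ and
$g(0)=1$ [S2].

(F6) A torsor under a reductive group scheme on a regular surface extends
uniquely across a finite set [CTS, Theorem 6.13]. Over a regular local ring
containing $\C$, generically isomorphic torsors are isomorphic [FP]. If $G$ is
isotropic over such a ring, generically trivial $G$-torsors over its affine
line are trivial [S1, Lemma 3.1].
\smallskip

We also often use the following consequence of averaging. Let a finite group
act on a smooth affine scheme over an $I$-adically complete $\C$-algebra,
preserving $I$. Then an invariant section modulo $I$ lifts to an invariant
section. We refer to this as \emph{lifting}.

\section{Equivariant torsors}

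Let $\Delta$ be a finite group of automorphisms of the variety $T$ whose
linear parts form a cyclic group. Its stabilizers $\Delta_z$ are then cyclic.
Put $A=R^\Delta$ and $X=\Spec A$, and let $K$ be the fraction field of $A$.
Let $Z\subset T$ be the set of points with nontrivial stabilizer, and put
$U=(T\setminus Z)/\Delta$.

Let $G$ be a $\Delta$-equivariant simply connected semisimple group scheme
over $T$, and let $P$ be an equivariant $G$-torsor. Both descend to $U$. For
an $A$-algebra $A_1$ we abbreviate
\[
G(A_1)=G(A_1\otimes_AR)^\Delta,\qquad P(A_1)=P(A_1\otimes_AR)^\Delta .
\]
The \emph{local type} of $P$ at $z$ is the class of its fibre in
$H^1(\Delta_z,G_z)$. Nothing changes if we replace $T$ by a cover and $\Delta$
by the group of all lifts of its elements.

If $Z\neq\emptyset$ there are two cases. In each we define a localization $O$
of $A$, an element $t\in O$, the $t$-adic completion $\hat O$, and the ring
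$B=\hat O_t$.

\smallskip
(a) \emph{The linear parts are rotations.} Then $Z$ is finite. Let $O$ be the
semilocal ring of $X$ at the image of $Z$. Choose a translation invariant
$1$-form which is an eigenvector of $\Delta$. Choose $u\in R$ vanishing on $Z$
and having this form as its differential along $Z$. By projecting we may
assume that $u$ is an eigenvector of $\Delta$. Let $t$ be an invariant power
of $u$. The ring $V=(O\otimes_AR)/(u)$ is regular and semilocal of dimension
one, and $\Delta$ acts freely on its spectrum outside $Z$. By lifting,
$\hat O\otimes_AR\cong V[[u]]$ equivariantly, and over this ring $G$ is pulled
back from $V$. So $B=V((u))^\Delta$. By (F1) and properness, $G_V$ has a
$\Delta$-stable Borel subgroup. Hence $G_B$ is quasi-split.

(b) \emph{The linear parts are $1$ and a reflection.} After passing to a
cover, the reflection is $(x,y)\mapsto(x^{-1},y)$. Then $Z$ is a finite union
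of \emph{mirrors} $x=x_0$. The invariants of $\Delta$ in $\C[x^{\pm1}]$ form a
polynomial ring in one variable. Let $t$ be an element of this ring with zero
set $Z$. We obtain $O$ from $A$ by inverting the elements of this ring which
are prime to $t$. Then $B$ is a product of rings $V((u))^{\Delta'}$, one for
each orbit of mirrors. Here $V=\C[y^{\pm1}]$ and $u=\log(x/x_0)$, and the
stabilizer $\Delta'=\{\pm1\}\times\mu_n$ of the mirror acts by scaling $u$ and
$y$.
\smallskip

In both cases $O_t$ is a Dedekind domain whose residue fields are function
fields of curves. It is dense in $B$, and $G(\hat O)$ is an open subgroup of
$G(B)$.

\begin{lem}\label{ded}
Let $A_1$ be a Dedekind $\C$-algebra whose residue fields are as in {\rm(F1)}.
A generically trivial torsor over $A_1$ under a generically isotropic simply
connected group $G_1$ is trivial.
\end{lem}

\begin{proof}
This is the argument of [H]. Let $K_1$ be the fraction field. By (F1) the
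torsor is trivial over each completed local ring, so it is enough to show that
$G_1(K_1)$ is dense in the adelic points of $G_1$. This holds for
$U_{\pm\lambda}$, by the Chinese remainder theorem. Over each completion of
$K_1$ the group $G_1$ is quasi-split, so (F4) finishes the proof.
\end{proof}

\begin{lem}\label{fac}
Suppose that $Z\ne\emptyset$, that $G$ has simple fibres and that $G_K$ is
isotropic. Then $G(B)=G(O_t)\,G(\hat O)$.
\end{lem}

\begin{proof}
A proper parabolic subgroup of $G_K$ extends to $O_t$, so $G$ has a nontrivial
cocharacter $\lambda$ over $O_t$. Let $\overline G$ be the closure of $G(O_t)$
in $G(B)$. It contains $E_\lambda(B)$, because the exponential identifies
$U_{\pm\lambda}$ with vector bundles. As $G(\hat O)$ is open, it is enough to
show that $G(B)=\overline G\,G(\hat O)$.

\smallskip
\emph{Case} (a). We first claim that
\begin{equation}\label{path}
g\in G(B[s]),\quad g(0)=1\quad\Longrightarrow\quad g(1)\in\overline G .
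\end{equation}
Since $G_B$ is quasi-split, this follows from (F5) unless $G_K$ has type $A_1$
or outer type $A_2$. In these two cases $G$ has a Borel subgroup over $O_t$.
So it is $SL(M)$ for a projective module $M$ of rank two, or $SU(M)$ for a
hermitian space $M$ of rank three with an isotropic line subbundle. Let $G^+$
be the corresponding group for the sum of $M$ and a free module of rank one,
respectively a hyperbolic plane. By (F5), $g(1)$ is a limit of elements
$h\in G^+(O_t)$.

Now $G$ is the derived group of a Levi subgroup of $G^+$, and that Levi
subgroup is a semidirect product of $G$ and a torus. So the corresponding big
cell $\Omega\subset G^+$ has a retraction onto $G$, as a scheme over $O_t$.
The cell $\Omega$ is defined by the invertibility of one diagonal matrix
entry. When $h$ is close to $g(1)$, this entry, or its norm, lies in
$1+tO\subset O^\times$. Hence $h\in\Omega(O_t)$, and its image in $G(O_t)$ is
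close to $g(1)$. This proves (\ref{path}).

Let $g\in G(B)$ and let $J$ be the radical of $V$. The ring
$(V/J)((u))^\Delta$ is a quotient of $B$, and it is a product of fields of
Laurent series over $\C$. By (F1) and (F4) we may multiply $g$ on the left by
an element of $E_\lambda(B)$ so that $g\equiv1$ modulo $J$. The torsor over
$\mathbb P^1_V$ with transition function $g$ is then trivial on the closed
fibres and trivial off $u=0$. As $V$ is semilocal, it is trivial
[FP, Proposition 5.1]. Thus
\[
g=g_-(u^{-1})\,g_+,\qquad g_-\in G(V[u^{-1}]),\quad g_-(0)=1,
\quad g_+\in G(V[[u]]),
\]
where for the moment no invariance is imposed. The two factors are unique, so
they are $\Delta$-invariant. Therefore $g_+\in G(\hat O)$. Applying
(\ref{path}) to $g_-(su^{-1})$ gives $g_-\in\overline G$.

\smallskip
\emph{Case} (b). We treat one factor $B=V((u))^{\Delta'}$ at a time, and show
that $G(B)=E_\lambda(B)G(\hat O)$. Along the mirror, $-1\in\Delta'$ acts on
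the fibres of $G$ through a single conjugacy class of automorphisms. Apply
(F1) to the centralizer of such an automorphism, and then use lifting. After
extracting a root of $y$, we find that $G=G_0\times\Spec V[[u]]$, where
$\Delta'$ acts on the complex group $G_0$ by automorphisms.

Let $S$ be a maximal torus of $G_0^{\Delta'}$, with weight spaces $\g_\alpha$
in $\Lie G_0$. Put $k=\C(y^n)$ and $F=k((u^2))\supset B$. By
[GP2, Corollary 7.4], applied to the centralizer of $S$, the torus $S$ is
maximal split in $G_F$. The building of $G_F$ is the fixed set of $\Delta'$ in
the building of $G_0$ over $\C(y)((u))$ (see [KP]). The stabilizer in $G(B)$
of the origin of the apartment $X_*(S)\otimes\mathbb R$ is $G(\hat O)$. Since
$G$ is simply connected, the stabilizer of a chamber fixes it pointwise. So it
suffices to show that $E_\lambda(B)$ is transitive on chambers.

Let $E\subset G(B)$ be generated by the exponentials of the weight vectors of
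nonzero weight in $\Lie G_B$. For a point $a$ of the apartment put
\[
\mathfrak m_a=\bigoplus_{\alpha(a)+j=0}(\g_\alpha\otimes u^jV)^{\Delta'} .
\]
This is the Lie algebra of a model, over $\C[y^{\pm n}]$, of the reductive
quotient $M_a$ of the parahoric group at $a$. It is a twisted loop algebra of
a reductive Lie algebra, and $\Lie S$ is a Cartan subalgebra of its degree
zero part. So its derived algebra is a sum of derived affine algebras modulo
their centres, and its real root vectors have nonzero weights under $S$. Their
exponentials generate the group of $\C[y^{\pm n}]$-points of the associated
simply connected group [MPS]. This group is transitive on the Borel subgroups
of $M_a$ over $k$. Indeed, these extend over $\C[y^{\pm n}]$, where torsors
under a Borel subgroup are trivial by (F1). Hence the stabilizer of $a$ in $E$
is transitive on the chambers containing $a$. Following galleries, we conclude
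that $E$ is transitive on all chambers.

It remains to show that $E_\lambda(B)$ contains a conjugate of $E$. The
cocharacter $\lambda$ lies in a maximal split torus of $G_F$. After
conjugating by $E$, the apartment of that torus shares a chamber with the
apartment of $S$. Let $a$ be an interior point of this chamber, and give
$\g_\alpha\otimes u^jV$ the depth $\alpha(a)+j$. Then
$\nu=d\lambda(1)\in\Lie G_B$ is the sum of an element
$\nu_0\in\mathfrak m_a$ and terms of positive depth. Here $\nu_0$ comes from a
cocharacter of the torus $M_a$, and so from a cocharacter of $S$. Conjugating
by a convergent product of exponentials of elements of positive depth, we can
make $\nu$ commute with $\nu_0$. Then $\ad(\nu-\nu_0)$ is diagonalizable with
integer eigenvalues and raises depth, so $\nu=\nu_0$.

We may therefore assume that $\lambda$ lies in $S$. Then $E_\lambda(B)$
contains the generators of $E$ of weight $\beta$ whenever
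$\beta(\lambda)\ne0$. It also contains a representative of the reflection
$s_\beta$, formed from real root vectors of weights $\pm\beta$ in some
$\mathfrak m_a$. The relative root system is irreducible. So for each root
$\alpha$ with $\alpha(\lambda)=0$ there is such a $\beta$ with
$(s_\beta\alpha)(\lambda)\ne0$. Hence $E\subset E_\lambda(B)$.
\end{proof}

\begin{lem}\label{glob}
Suppose that $G$ has simple fibres and that $G_K$ is isotropic. If
$P(A_f)\ne\emptyset$ for some nonzero $f\in A$ which has no zero on $Z$, then
$P(A)\neq\emptyset$.
\end{lem}

\begin{proof}
We first check that $G$ is isotropic over each local ring of $U$. In
codimension one this follows from properness. At a closed point, write $G$ as
the twist of a quasi-split group by a torsor under its adjoint group. Over the
punctured spectrum this torsor reduces to a proper parabolic subgroup. The
induced torsor under a Levi subgroup extends across the closed point by (F6).
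Again by (F6), the extension is a reduction of the original torsor.

By (F6) and Quillen patching, Nisnevich locally trivial $G$-torsors on smooth
affine $U$-schemes are now $\mathbb A^1$-invariant. So [AHW1, Theorem 5.1.3]
and [AHW2, \S2] give a Nisnevich sheaf of pointed spaces $\bB$ on smooth
$U$-schemes with
\[
\bB(W)\simeq\Sing B_{\rm Nis}G(W)\qquad\text{for $W$ affine}.
\]
In particular $\pi_0\bB(W)=H^1_{\rm Nis}(W,G)$. The loop space of $\bB(W)$ is
the simplicial group $\Sing G(W)$, whose $n$-simplices are
$G(W\times\mathbb A^n)$. We work on the small Nisnevich site of $U$. By (F1)
and (F4), the stalks of $\bB$ there are simply connected. Let $\FF$ be the
sheaf $\pi_2\bB=\pi_1\Sing G$.

For a closed curve $Y\subset U$, the filtration by codimension shows that
cohomology with support in $Y$ vanishes above degree two. It also gives an
exact sequence
\begin{equation}\label{con}
\bigoplus_{\eta}H^1_\eta(\FF)\longrightarrow
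\bigoplus_{p}H^2_p(\FF)\longrightarrow H^2_Y(U,\FF)\longrightarrow0,
\end{equation}
where $\eta$ and $p$ run through the generic and the closed points of $Y$. By
obstruction theory, $H^2_Y(U,\FF)$ is the set of components of the homotopy
fibre of $\bB(U)\to\bB(U\setminus Y)$.

We claim that $H^2_Y(U,\FF)=0$ if $Y$ is the image of a finite map from an
open subset of $\mathbb A^1$. The adjoint representation gives a map
$\FF\to K_2^M$. Over the henselization at $p$ or at $\eta$, the group $G$ is
split, respectively quasi-split. There the subgroup $SL_2$ of the highest root
gives a map $K_2^{MW}\to\FF$ [M]. In the split case this map is onto [MS]. In
both cases the composite to $K_2^M$ is $N$ times the canonical map, where
$N\neq0$ is the Dynkin index of the adjoint representation. Now
\[
H^2_p(K_2^{MW})=GW(\C)=\Z=H^2_p(K_2^M).
\]
So $H^2_p(\FF)=\Z$, and its map to $H^2_p(K_2^M)$ is multiplication by $N$. A
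rational function $\varphi$ on $Y$ defines a symbol in
$K_1^{MW}(\C(Y))\cong H^1_\eta(K_2^{MW})$, and hence a class in
$H^1_\eta(\FF)$. Comparison with $K_2^M$ shows that the boundary of this class
in (\ref{con}) is the divisor of $\varphi$. Every closed point of $Y$ is the
divisor of a rational function, as one sees by taking norms. This proves the
claim.

Now let $Y$ be the zero set of $f$, and let $s\in P(A_f)$. By (F1), $P$ is
Nisnevich locally trivial on $U$. So $(P,s)$ defines a class in
$H^2_Y(U,\FF)$, which by (\ref{con}) comes from finitely many points. Each of
these lies on a curve as in the claim which is closed in $X$ and contained in
$U$. Indeed, if $Z$ is finite or empty, intersect $T$ with a suitable line of
$\C^2$ missing $Z$ and take the image. In case (b) take the image of a curve
$x={\rm const}$. Choose $f_1\in A$ which vanishes on $Y$ and on these curves
and equals $1$ on $Z$. Then our class vanishes in the cohomology with support
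in the zero set of $f_1$.

Put $f_2=1-f_1$, and restrict to the affine scheme $\Spec A_{f_2}\subset U$.
We obtain $s'\in P(A_{f_2})$ and $h\in G(A_{f_1f_2}[v])$ with $h(0)=1$ and
$s=s'h(1)$. Write $1=b_1+b_2$, with $b_i\in A$ divisible by a high power of
$f_i$. As in [Q], $h(b_2)$ comes from $G(A_{f_1})$, and $h(1)h(b_2)^{-1}$
comes from $G(A_{f_2})$. So the section
$s\,h(b_2)^{-1}=s'h(1)h(b_2)^{-1}$ is defined everywhere.
\end{proof}

\begin{pro}\label{key}
If $G_K$ is isotropic and all local types of $P$ are trivial, then $P$ has an
invariant section.
\end{pro}

\begin{proof}
On a cover, $G$ is a product of groups with simple fibres. Consider one factor
from each orbit, together with its stabilizer in $\Delta$. In this way we may
assume that $G$ has simple fibres. By (F3), $P(K)\ne\emptyset$. If
$Z=\emptyset$, Lemma \ref{glob} applies at once. Otherwise Lemma \ref{ded}
gives $P(O_t)\ne\emptyset$.

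We also have $P(\hat O)\neq\emptyset$. By lifting it is enough to find an
invariant section over $V$. In case (b), the fixed points of $-1$ along a
mirror form a torsor under a connected reductive group scheme, by (F2). This
descends to $\C[y^{\pm n}]$, where (F1) applies. In case (a), there are
invariant sections over the completions of $V$, by lifting, and over its
generic points, by (F1). A quasi-split simply connected group is a rational
variety. So weak approximation gives an invariant section over $V$.

By Lemma \ref{fac} the sections over $O_t$ and $\hat O$ can be chosen to agree
over $B$. Since $O=O_t\cap\hat O$, and likewise after tensoring with $R$, they
define an element of $P(O)$. Now apply Lemma \ref{glob}.
\end{proof}

\begin{lem}\label{types}
In case {\rm(a)}, the local types of an equivariant torsor can be prescribed
arbitrarily at representatives of the orbits in $Z$.
\end{lem}

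\begin{proof}
Each local type extends to an equivariant torsor over the corresponding
completion of $V$. By (F1) this is trivial over the fraction field. Gluing, we
obtain a generically trivial equivariant torsor over $V$ with the given local
types. By properness it reduces to a $\Delta$-stable Borel subgroup. Pull it
back to $V[[u]]$. The torus of that Borel subgroup is quasi-trivial, so the
resulting torsor over $B$ is generically trivial. The residue fields of $B$
are finite over $\C((t))$, so it is trivial over $B$ by Lemma \ref{ded}.

We can therefore glue it to the trivial torsor over $O_t$. The result is
defined near $Z$ and is generically trivial. So it extends over the generic
points of the remaining curves, and then over $T$ by (F6).
\end{proof}

\section{Finite order automorphisms}

Fix a finite order automorphism $\bar\sg$ of $T$, of order $m$. We regard a
topological pair $\LL$ over $\bar\sg$ as a bundle with an action of a finite
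cyclic group $\Gamma=\langle\sg\rangle$. The generator $\sg^m$ of the kernel
$\Gamma_0$ of the action on $T$ acts on all fibres through the conjugacy class
of one element $\zeta\in\Aut\g$. Let $C(\zeta)$ be the centralizer of $\zeta$,
let $H$ be its identity component, and put $H'=[H,H]$. The isomorphisms
$\g\to\LL_z$ which carry $\zeta$ to $\sg^m$ form a $\Gamma$-equivariant
principal $C(\zeta)$-bundle $\QQ$. Let $\pi$ be the group of pairs consisting
of an element of $\Gamma$ and a lift of its action to the universal cover of
$T(\C)$.

\begin{pro}\label{uniq}
Two pairs over $\bar\sg$ which are topologically isomorphic are isomorphic,
provided that one of them is isotropic.
\end{pro}

\begin{proof}
Let $(L,\sg)$ be the isotropic pair, and put $\Delta=\Gamma/\Gamma_0$.
Consider the $T$-scheme of isomorphisms from $L$ to the other form which
commute with $\sg^m$. It has a continuous $\Delta$-invariant section $s$. The
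component $P_1$ containing $s$ is an equivariant torsor under a reductive
group scheme $G_1$ with Lie algebra $L^{\sg^m}$. Let $G_2$ be the derived
group of $G_1$.

On a cover $T'$ the torus $G_1/G_2$ splits and its torsor $P_1/G_2$ is
trivial. Each homotopy class of maps $T'(\C)\to\C^\times$ contains a
character. So the image of $s$ in $P_1/G_2$ has the form $s_0\exp\varphi$,
with $s_0$ algebraic and $\varphi$ continuous. For each lift $\delta$ to $T'$
of an element of $\Delta$, the map $\exp(\delta\varphi-\varphi)$ is algebraic
and null-homotopic, hence constant. So $\varphi$ differs by a constant from
its average $\bar\varphi$ over all these lifts. Regard $\bar\varphi$ as a
section of the centre of $\Lie G_1$, and replace $s$ by
$s\exp(-\bar\varphi)$. Its image in $P_1/G_2$ is now algebraic. Hence $s$ lies
in an equivariant algebraic $G_2$-torsor $P_2\subset P_1$.

Let $G$ be the simply connected cover of $G_2$. The map $g\mapsto sg$ makes
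$G(\C)$ a finite covering space of $P_2(\C)$, with compatible actions of $G$
and $\Delta$. By the Riemann existence theorem, this covering and these
actions are algebraic over $P_2$. We obtain an equivariant $G$-torsor
$P\to P_2$ with a continuous invariant section. Its local types are therefore
trivial. The Lie algebra of $G_K$ is the derived algebra of
$L^\sg\otimes K$, so $G_K$ is isotropic. By Proposition \ref{key}, $P$ has an
invariant algebraic section. Its image in $P_1$ is the required isomorphism.
\end{proof}

We turn to existence. Put $\bS=C(\zeta)/H'$. Its identity component is a torus
$S$.

\begin{DEF}
A topological pair is \emph{balanced} if the equivariant bundle $\QQ/H'$ is
associated to a homomorphism $\pi\to\bS$ with finite image.
\end{DEF}

This is automatic if $H$ is semisimple, in particular if $\sg^m=1$.

\begin{lem}\label{bal}
{\rm(i)} Every pair is balanced.

{\rm(ii)} A homomorphism from a finitely generated group to a complex linear
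algebraic group whose identity component is a torus can be deformed to one
with finite image.
\end{lem}

\begin{proof}
(i) The algebraic torsor $\QQ/H'$ is trivial on a cover $T'$. Its
trivializations modulo $\bS(\C)$ form an affine space over the lattice
$\Hom(T',S)$, on which a finite quotient of $\pi$ acts. On a larger cover the
barycentre of an orbit is a lattice point. This fixed point gives the
homomorphism.

(ii) The target group is the product of its identity component and a finite
subgroup. So the homomorphisms with a given reduction modulo the torus are the
solutions of monomial equations whose constants are roots of unity. Each
component of the solution set contains a point whose coordinates are roots of
unity.
\end{proof}

\begin{pro}\label{exist}
Every balanced topological pair comes from a pair. If $\bar\sg$ is not a
rotation, it comes from a standard pair.
\end{pro}

\begin{proof}
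We first pass to a simply connected group. By hypothesis $\QQ$ reduces
equivariantly to a subgroup $\bN_0\subset C(\zeta)$ with identity component
$H'$. Over a suitable cover $T_1$, a connected component $\QQ_1$ of this
reduction is a trivial $H'$-bundle, because $\pi_1H'$ is finite. Let
$\Gamma_1=\pi/\pi_1T_1$, and let $\bN_1$ be the stabilizer of $\QQ_1$ in
$\bN_0\times\Gamma_1$. The pair is recovered as the quotient of
$\QQ_1\times\g$ by the kernel of $\bN_1\to\Gamma$.

Let $\tilde\QQ\to\QQ_1$ be the covering defined by the characteristic subgroup
$|\pi_1H'|\cdot\pi_1\QQ_1$. It is a principal bundle over a cover $T'$, under
the simply connected cover $G_0$ of $H'$. The lifts of the transformations in
$\bN_1$ form a linear algebraic group $\bN$ with identity component $G_0$.
The group $\Delta=\bN/G_0$ acts faithfully on $T'$, with the same linear parts
as $\Gamma$. Call a principal $G_0$-bundle over $T'$, with an extension of the
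action to $\bN$ covering that of $\Delta$, an \emph{$\bN$-bundle}. It is
enough to find an algebraic $\bN$-bundle which is topologically isomorphic to
$\tilde\QQ$. If that bundle is flat with finite monodromy, the resulting pair
is standard.

Two $\bN$-bundles are topologically isomorphic if their fibres over each point
of $T'$ are isomorphic under the stabilizer of that point. Indeed, retract
$T'(\C)$ equivariantly onto a compact torus. By (F2) an isomorphism exists
over the points and circles with nontrivial stabilizer. It extends over the
free cells because $G_0$ is simply connected.

\smallskip
\emph{Suppose that $\bar\sg$ is a rotation.} Over the open set $U$ of
$T'/\Delta$, the algebraic $\bN$-bundles form a gerbe with band $G_0$. Over
$K$ its class differs from a neutral class, that of the quasi-split form, by
an element of $H^2$ of the centre. By (F3) and [Bo, Proposition 2.3] it is
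neutral. So the gerbe has an object over a dense open set.

It also has an object over the completed local ring at each curve of $U$,
since the residue field is $C_1$. The two objects are isomorphic over the
completed field, since $H^1$ of a simply connected group vanishes there [KP].
By gluing and (F6) we obtain an algebraic $\bN$-bundle over all of $T'$. Lemma
\ref{types}, applied to its automorphism group scheme, lets us twist it so
that it has the same fibres as $\tilde\QQ$.

\smallskip
\emph{Suppose that $\bar\sg$ is not a rotation.} Let $\bar\pi$ be the group of
lifts of $\Delta$ to the universal cover. We need a homomorphism
$\rho:\bar\pi\to\bN$ over $\Delta$, with finite image, which gives the right
fibres along the mirrors.

We recall the following about conjugacy in a component of $\bN$ (see [St] and
[K, Chapter 8]). Let $a\in\bN$ have finite order, and let $S_a$ be a maximal
torus of $G_0^a$. Every finite order element of $aG_0$ is $G_0$-conjugate to
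some $a\exp(2\pi i\xi)$ with $\xi\in X_*(S_a)\otimes\mathbb R$. The points
$\xi$ at which the centralizer is larger than $S_a$ cut this space into
alcoves, and all the alcoves are conjugate under $G_0$. Their barycentres thus
give a canonical $G_0$-conjugacy class in $aG_0$. We call its elements
\emph{barycentric}. Their centralizers in $G_0$ are tori.

If $w=1$, then $\bar\pi$ is free abelian on generators $\tau,\gamma$. Choose
$\rho(\tau)$ barycentric in the required component. Its class is stable under
conjugation by $\bN$, so its centralizer meets every component of $\bN$.
Choose $\rho(\gamma)$ in this centralizer.

If $\det w=-1$, let $\tau$ generate the translations in $\bar\pi$ in the
direction fixed by $w$. Then $\tau$ is central and
$\bar\pi/\langle\tau\rangle$ is infinite dihedral. So $\bar\pi$ is the amalgam
over $\langle\tau\rangle$ of two abelian groups $\langle\tau,\gamma\rangle$,
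each with one relation $\gamma^2=\tau^e$, where $e\in\{0,1\}$. The factors
with $e=0$ correspond to the orbits of mirrors.

For each factor we choose commuting finite order elements $a,b\in\bN$ over
$\tau,\gamma$ with $b^2=a^e$. If $e=1$, take any $b$ of finite order and put
$a=b^2$. If $e=0$, let $b$ generate the stabilizer of a point of $\tilde\QQ$
over the mirror. The $G_0$-class of $b$ is constant along the mirror, so it is
stable under $\tau$. Hence the centralizer of $b$ contains a suitable $a$.

By (F2), $b$ stabilizes a Borel subgroup of $G_0^a$ and a maximal torus $S_a$
in it. So it stabilizes an alcove whose closure contains $0$, and it fixes the
barycentre $\xi$ of that alcove. Replace $a$ and $b$ by $a\exp(2\pi i\xi)$ and
$b\exp(\pi ie\xi)$. This preserves the relations and makes $a$ barycentric.
After conjugation by $G_0$ the two factors have the same $a$, and so they
define $\rho$.

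In both cases $\rho$ takes its values in the centralizer of a barycentric
element. By Lemma \ref{bal}(ii) we can deform $\rho$ to have finite image.
This does not change the classes of the images of reflections.
\end{proof}

We now make the topological types explicit when $\bar\sg$ is a rotation. It
then has a fixed point, which we take as the origin. The quotient of the
compact torus is a sphere with $r$ cone points, of orders
\[
(m_1,\dots,m_r)=(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6)
\]
for $m=2,3,4,6$ respectively. We have $\sum1/m_i=r-2$. So $\pi$ is generated
by lifts $\gamma_i$ of $\sg^{m/m_i}$, rotating about the cone points, with
relations
\[
\gamma_i^{m_i}=\sg^m,\qquad\gamma_1\cdots\gamma_r=(\sg^m)^{r-2},
\qquad(\sg^m)^{|\Gamma_0|}=1 .
\]

\begin{DEF}
A \emph{datum} $(\zeta;\theta_1,\dots,\theta_r;p)$ consists of finite order
automorphisms $\zeta,\theta_i$ of $\g$ with $\theta_i^{m_i}=\zeta$, and a path
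$p$ in $H=C(\zeta)^0$ from $1$ to $\zeta^{2-r}\theta_1\cdots\theta_r$. Two
data are \emph{equivalent} if they are related by simultaneous conjugation and
continuous deformation. A datum is \emph{admissible} if $\int_pd\chi/\chi=0$
for each character $\chi$ of $H$ which is invariant under all the $\theta_i$.
\end{DEF}

\begin{lem}\label{data}
Isomorphism classes of topological pairs over a rotation correspond
bijectively to equivalence classes of data. A topological pair is balanced if
and only if its datum is admissible.
\end{lem}

\begin{proof}
Join a base point of the sphere to the cone points by arcs. The complement of
this tree is a $2$-cell. Over the preimage of the tree, choose an invariant
connection on $\QQ$ and a frame at the base point. The bundle with this
structure is described by its monodromies $\theta_i$ along the $\gamma_i$.
Around the boundary of the cell we get a flat $C(\zeta)$-bundle with holonomy
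$\zeta^{2-r}\theta_1\cdots\theta_r$. An extension over the cell is a
trivialization of this bundle, that is, a path $p$. Any two connections can be
deformed into each other, and deformations do not change the isomorphism class
of a bundle. This proves the first assertion.

The integrals are invariant under deformation. They vanish for a balanced
pair, since $p$ can then be taken in $H'$. Conversely, suppose that they
vanish. The image of $p$ in $S=H/H'$ is homotopic, with fixed ends, to a path
$s\mapsto\exp(s\xi)$, and admissibility says that
$\xi\in\sum_i(1-\theta_i)\Lie S$. Conjugating the $\theta_i$ by one-parameter
subgroups of the centre of $H$ moves their product in any direction in this
subspace. So we can deform the datum until $p$ lies in $H'$. The $\theta_i$
then define a homomorphism $\pi\to\bS$ to which $\QQ/H'$ is associated. Now
apply Lemma \ref{bal}(ii).
\end{proof}

The classification can now be stated as follows.

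\begin{thm}\label{main}
Let $\bar\sg$ be a finite order automorphism of $T$.

{\rm(i)} An isotropic pair over $\bar\sg$ is determined up to isomorphism,
among all pairs, by its topological type.

{\rm(ii)} The topological types of pairs are exactly the balanced ones.

{\rm(iii)} If $\bar\sg$ is not a rotation, every isotropic pair is standard.

{\rm(iv)} If $\bar\sg$ is a rotation, the data of pairs are exactly the
admissible data, and an isotropic pair is determined by the equivalence class
of its datum. It is standard if and only if this class contains a datum with
constant path. For such a datum
\[
\theta_1\cdots\theta_r=\zeta^{r-2}.
\]
\end{thm}

\begin{proof}
Part (i) is Proposition \ref{uniq}. Parts (ii) and (iii) follow from (i),
Lemma \ref{bal} and Proposition \ref{exist}. The first assertion of (iv) then
follows from Lemma \ref{data}.

The flat connection of a standard pair gives a datum with constant path.
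Conversely, such a datum is a homomorphism $\pi\to C(\zeta)$. Moving to a
closed orbit in the closure of its $H$-orbit, we may assume that its image has
reductive Zariski closure. As $\pi$ is virtually abelian, the identity
component of that closure is a torus. By Lemma \ref{bal}(ii) we may deform the
homomorphism to one with finite image. This defines a standard pair, which is
isomorphic to the given pair by (i).
\end{proof}

The datum can be seen in the fixed point subalgebra. By averaging, evaluation
at the $i$-th cone point maps $L^\sg$ onto $\g^{\theta_i}$, and evaluation at
a general point maps it onto $\g^\zeta$.

It remains to pass from the centreless core to the EALA. For a flat connection
$\nabla'$ on $L$, acting by derivations, let $\EE(\nabla')$ be defined by the
formulas of Section 1 with $\nabla'$ in place of $\nabla$.

\begin{lem}\label{lift}
{\rm(i)} There is an isomorphism $\EE(\nabla')\to\EE$ inducing the identity on
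$L$. In particular, every $R$-linear automorphism of $L$ lifts to $\EE$.

{\rm(ii)} The kernel of $\Aut\EE\to\Aut L$ is the additive group of a complex
vector space.
\end{lem}

\begin{proof}
(i) Write $\nabla'=\nabla+\ad a$, where $a:\Der R\to L$ is $R$-linear.
Flatness means that
\[
a([d,d'])=\nabla_da(d')-\nabla_{d'}a(d)+[a(d),a(d')].
\]
For $c\in\CC$, $l\in L$ and $d\in\DD$ put
\[
\Phi c=c,\qquad\Phi l=l-(l|a(\cdot)),\qquad
\Phi d=d+a(d)-\tfrac12(a(d)|a(\cdot)).
\]
Then $\Phi$ is an isometry, and it preserves brackets modulo $\CC$. So the
alternating form $([\Phi e_1,\Phi e_2]|\Phi e_3)-([e_1,e_2]|e_3)$ vanishes
when one argument lies in $\CC^\perp=L\oplus\CC$. On $d_1,d_2,d_3\in\DD$, with
$a_i=a(d_i)$, its value is
\[
([a_1,a_2]|a_3)+\sum_{\rm cyclic}
\Big((\nabla_{d_1}a_2|a_3)-\tfrac12(a([d_1,d_2])|a_3)\Big)
=-\tfrac12([a_1,a_2]|a_3).
\]
This is the constant term of an alternating $R$-trilinear form on $\Der R$. As
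$\Der R$ has rank two, it is zero. So $\Phi$ is an isomorphism. An $R$-linear
automorphism $\phi$ of $L$ carries $\EE$ to $\EE(\phi\nabla\phi^{-1})$, and so
it lifts.

(ii) This is observed in [CNPY]. An element $\phi$ of the kernel is trivial on
the core, which is perfect. By tameness $\phi-1$ takes its values in $\CC$.
This identifies the kernel with the space of cocycles $Z^1(\DD,\CC)$.
\end{proof}

Let $\Aut_\EE T$ be the image of $\Aut\EE$ in $\Aut T$.

\begin{cor}\label{eala}
{\rm(i)} The conjugacy classes of isotropic finite order automorphisms of
$\EE$ correspond bijectively to the $\Aut_\EE T$-orbits of those topological
types of isotropic pairs for which $\bar\sg\in\Aut_\EE T$ and the underlying
topological bundle is that of $L$.

{\rm(ii)} A finite order automorphism $\sg$ of $\EE$ stabilizes a Cartan
subalgebra if and only if $(L,\sg)$ is standard.
\end{cor}

\begin{proof}
(i) A finite group has no higher cohomology in a complex vector space. So by
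Lemma \ref{lift}(ii), the classes of finite order elements of $\Aut\EE$ are
those of its image in $\Aut L$. By Lemma \ref{lift}(i), this image is the full
preimage of $\Aut_\EE T$. Now apply Theorem \ref{main}(i), both to $\sg$ and
to the isotropic pair $(L,1)$.

(ii) Let $\HH$ be a $\sg$-stable Cartan subalgebra. Its weights on $L$
generate a finitely generated group. The additive functions on this group give
a $\sg$-stable space $\mathfrak t$ of commuting diagonalizable derivations of
$L$, with a rational structure. Since $R$ is spanned by values of the Killing
form, $\mathfrak t$ acts diagonalizably on $R$. Units of $R$ are then weight
vectors, so $\mathfrak t$ acts through a map to $\Lie T$ defined over
$\mathbb Q$. This map is onto, because $\HH$ maps onto the zero weight space
of $\DD$, which contains $\DD^0$. Choose a $\sg$-stable rational complement to
its kernel. Extended $R$-linearly, it is an invariant flat connection. Its
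eigenvalues are rational, so it becomes trivial on a cover.

Conversely, let $\nabla'$ make $(L,\sg)$ standard. Identify $\EE$ with
$\EE(\nabla')$. The horizontal sections form a finite dimensional reductive
subalgebra of $L$. By [BM] it has a $\sg$-stable Cartan subalgebra
$\mathfrak h$. Then $\HH=\mathfrak h\oplus\CC^0\oplus\DD^0$ is a Cartan
subalgebra of $\EE$, and $\sg$ stabilizes $\HH+\CC$. The Cartan subalgebras
with the same image as $\HH$ in $\EE/\CC$ are the algebras $\exp(\ad c)\HH$
with $c\in[\HH,\CC]$. They form an affine space on which $\sg$ acts affinely,
so one of them is stable.
\end{proof}

\section{Examples}

In the examples $\EE$ is the \emph{toroidal} EALA, with $L=\g\otimes R$,
$\DD=\DD^0$ and $\omega=0$. Here $\Aut_\EE T=\Aut T$.

\begin{exa}
Let $\g$ have type $E_8$, and suppose that $\bar\sg$ is a rotation of the same
order as $\sg$. Then $\zeta=1$, and all pairs are isotropic by (F3). As
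$\Aut\g$ is connected and simply connected, the underlying bundle is always
trivial and the path carries no information. So the pairs correspond to tuples
of conjugacy classes of elements with $\theta_i^{m_i}=1$.

By Kac's classification, $E_8$ has $3$, $5$ and $27$ classes of elements of
order dividing $2$, $3$ and $6$ respectively. For $m=2$ the centralizer of
$\bar\sg$ in $\Aut T$ induces all permutations of the four cone points. So
$\EE$ has exactly $\binom62=15$ classes of involutions with $w=-1$. The
rotations of order $6$ form a single class in $\Aut T$, and each generates its
own centralizer. So there are $3\cdot5\cdot27=405$ classes of automorphisms of
order $6$ with $w$ of order $6$.
\end{exa}

\begin{exa}
Let $\g$ be arbitrary, with simply connected group $G_0$, and let $\bar\sg$ be
inversion. Choose $c\in G_0$ of order two, noncentral unless
$\g=\mathfrak{sl}_2$. By Lemma \ref{types} there is an equivariant
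$G_0$-torsor with local types $1,1,1,c$. By Proposition \ref{key} for the
trivial group, its adjoint bundle is $\g\otimes R$. Lemma \ref{lift} gives an
involution $\sg$ of $\EE$. By (F3), $L^\sg\otimes K\cong\g\otimes K$ is even
split.

The datum is $(1;1,1,1,{\rm Ad}\,c;p)$, where $p$ lifts to a path in $G_0$
from $1$ to $c$. It is not equivalent to a datum with constant path. If $c$ is
noncentral, this is because the product of the $\theta_i$ cannot become $1$.
If $\g=\mathfrak{sl}_2$, it is because $p$ is a noncontractible loop. So $\sg$
stabilizes no Cartan subalgebra.

Now adjoin further variables, on which $\sg$ acts trivially. Lemma \ref{lift}
still applies, since the form $a$ in its proof involves only two directions.
The first half of the proof of Corollary \ref{eala}(ii) is valid in any
nullity. An invariant flat connection would restrict to one on the slice where
the new variables equal $1$. Hence \emph{in every type and every nullity at
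least two, the toroidal EALA has an involution which stabilizes no Cartan
subalgebra.}
\end{exa}

\begin{exa}
The isotropy hypothesis is necessary. The Margaux algebra of [GP1] is an
$R$-form of $\mathfrak{sl}_2$ which is not a multiloop algebra. It has the
same Brauer class as the anisotropic multiloop algebra of this type, and hence
the same topological type. On a double cover $\Spec R'$ both become
$\mathfrak{sl}_2\otimes R'$. The two descent data are involutions which are
topologically conjugate. Only one of them is standard.
\end{exa}

\end{document}
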